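\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\va}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lora}{\longrightarrow}

\title{A Short Proof of the Antipode Theorems for\\ Coquasitriangular Central Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ph\`ung H\^o Hai showed that the antipode $S$ of a coquasitriangular central Hopf algebra $B$ in a braided category is invertible, and found a formula for its square. We give a short proof of both results. It consists in evaluating two convolution equations, the quasi-commutativity axiom and a cocycle equation, on the morphism $(S\ot B)\Delta$.
\end{abstract}

\section*{Introduction}

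Drinfel'd showed that the square of the antipode of a quasitriangular Hopf algebra is the conjugation by an element built from the $R$-matrix \cite{drinfeld}. The dual statement concerns a Hopf algebra with a coquasitriangular structure $r$. The functional $u(x)=\sum r(x_{(2)},Sx_{(1)})$ is convolution invertible, $S^2=u*\id*u^{-1}$, and so $S$ is bijective \cite{doi,majidbook}.

In a braided category the product of a bialgebra, composed with the braiding, need not be a coalgebra morphism. Majid therefore took a second product as part of the definition of a coquasitriangular structure \cite{majid1}. For central bialgebras \cite{hai,ns} this product is $m\si$, where $\si$ comes from the center of the category of coalgebras. The main results of Hai's paper \cite[Section 2]{hai} extend Drinfel'd's theorem to this setting: $S$ is invertible, and $S^2$ is given by $\si$, the braiding and two functionals $u,u^*$. Related results are known in other frameworks. Bespalov compares the two antipodes of a quantum braided group and shows that they are invertible \cite[5.2]{bespalov}. Virelizier treats Hopf group-coalgebras \cite[6.3]{virelizier}, and Brugui\`eres and Virelizier treat Hopf monads on autonomous categories \cite[Section 8]{bv}. Here, as in \cite{hai}, there are no duals, and no antipode is given for the second product.

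The proof in \cite{hai} is graphical. It uses a lemma of Schauenburg on $\si(S\ot B)$ and four equations relating $r$ and its inverse to the antipode and the product. It then establishes one commutation rule for $u$ and another for $u^*$, each by a chain of about a dozen diagrams. Two further computations show that $u$ and $u^*$ are mutually inverse.

We need neither Schauenburg's lemma, nor the four equations, nor the rule for $u^*$. The idea is to work with $p=r\si^{-1}$ in place of $r$. This morphism satisfies a cocycle equation, in which $\si$ does not occur, and a single formula for the coproduct of $\kappa=(S\ot B)\Delta$ then does the remaining work. Evaluated on $\kappa$, the cocycle equation gives $u*u^*=\va$, and the quasi-commutativity axiom gives the equation of a skew antipode up to the factor $u$. The theorems follow in a few lines. That a coquasitriangular structure is a cocycle is well known for ordinary Hopf algebras \cite{doi,majidbook}, and we borrow this point of view.

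Section \ref{sec-central} contains the properties of $\si$ that we use. In Section \ref{sec-cqt} we prove the cocycle equation and the two theorems. No lemma of \cite{hai} and no result on twisting is assumed.

\subsection*{Preliminary}

We fix a strict braided category $(\C,\ot,I,\tau)$. In a tensor product of morphisms an object stands for its identity. Composition is written by juxtaposition, from right to left. The tensor product of coalgebras $C,D$ has the coproduct $\Delta_{C\ot D}=(C\ot\tau_{C,D}\ot D)(\Delta\ot\Delta)$, and $\Delta^{(n)}:C\lora C^{\ot(n+1)}$ is the iterated coproduct.

For morphisms $f,g$ from a coalgebra $C$ to an algebra we write $f*g=m(f\ot g)\Delta$. If one of them has target $I$, the other may have any target, and $f*g$ means $(f\ot g)\Delta$. This product is associative, and composition takes precedence over it. If $h$ is a coalgebra morphism and $a:C\lora I$, then
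\begin{equation}\label{conv1}
(f*g)h=fh*gh,\qquad k(a*f)=a*kf,\qquad k(f*a)=kf*a
\end{equation}
for any morphism $k$ composable with $f$. For a coalgebra $D$, the naturality of $\tau$ gives
\begin{equation}\label{conv2}
(a*f)\ot D=(a\ot\va)*(f\ot D),\qquad (f*a)\ot D=(f\ot D)*(a\ot\va),
\end{equation}
and likewise with $D$ as the left factor.

Let $(B,m,\eta,\Delta,\va,S)$ be a Hopf algebra in $\C$, and write $\tau$ for $\tau_{B,B}$. The antipode is not assumed invertible. The only facts we quote are the standard equations \cite{majid2}
\begin{equation}\label{anti}
Sm=m(S\ot S)\tau,\qquad \Delta S=\tau(S\ot S)\Delta,\qquad S\eta=\eta,\qquad \va S=\va .
\end{equation}
Put $\kappa=(S\ot B)\Delta$, so that $m\kappa=\eta\va$. By \eqref{anti},
\begin{align*}
\Delta_{B\ot B}\,\kappa&=(B\ot\tau\ot B)(\tau\ot B\ot B)(S\ot S\ot B\ot B)\Delta^{(3)}\\
&=(\tau_{B,B\ot B}\ot B)(S\ot\kappa\ot B)\Delta^{(2)}.
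\end{align*}
Apply $m$, or a morphism $f:B\ot B\lora I$, to the first two factors and move it through the braiding. This gives
\begin{align}
(m\ot B\ot B)\Delta_{B\ot B}\,\kappa&=\eta\ot\kappa,\label{kappa1}\\
(f\ot B\ot B)\Delta_{B\ot B}\,\kappa&=\bigl(S\ot(f\kappa*\id)\bigr)\Delta.\label{kappa2}
\end{align}

\section{Central Hopf algebras}\label{sec-central}

A central Hopf algebra \cite{hai} is a Hopf algebra $B$ with the structure of an algebra in the center of the category of coalgebras in $\C$. Explicitly, for each coalgebra $C$ there is a coalgebra isomorphism $\si_{B,C}:B\ot C\lora C\ot B$, and the following hold.
\begin{description}
\item[Z1] $\si_{B,C}$ is natural with respect to coalgebra morphisms $C\lora D$.
\item[Z2] $\si_{B,I}=\id$ and $\si_{B,C\ot D}=(C\ot\si_{B,D})(\si_{B,C}\ot D)$.
\item[Z3] $\si_{B,C}(\eta\ot C)=C\ot\eta$.
\item[Z4] $\si_{B,C}(m\ot C)=(C\ot m)(\si_{B,C}\ot B)(B\ot\si_{B,C})$.
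\end{description}
We write $\si=\si_{B,B}$, $\rho=\si^{-1}$, $\rho_1=\rho\ot B$ and $\rho_2=B\ot\rho$. These are all coalgebra automorphisms. Axioms Z1 and Z2, applied to the coalgebra morphisms $\va,\eta,m$, together with Z3 and Z4, give
\begin{gather}
(B\ot\va)\rho=\va\ot B,\qquad \rho(\eta\ot B)=B\ot\eta,\qquad \rho(B\ot\eta)=\eta\ot B,\label{rhounit}\\
\rho(m\ot B)=(B\ot m)\rho_1\rho_2,\qquad \rho(B\ot m)=(m\ot B)\rho_2\rho_1.\label{rhom}
\end{gather}

Put $\alpha=(B\ot\va)\si$ and $\beta=(\va\ot B)\rho$. Apply $B\ot\va\ot\va\ot B$ to the equation $\Delta_{B\ot B}\,\si=(\si\ot\si)\Delta_{B\ot B}$. Apply the same morphism, and also $\va\ot B\ot B\ot\va$, to the corresponding equation for $\rho$. By the first equation of \eqref{rhounit} the results are
\begin{align}
\si&=(\alpha\ot B)(B\ot\tau)(\Delta\ot B),\label{fac0}\\
\rho&=(B\ot\beta)(\tau\ot B)(B\ot\Delta),\label{fac1}\\
\tau\rho&=(\beta\ot B)(B\ot\Delta).\label{fac2}
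\end{align}

\begin{lem}\label{lemS}
We have $\rho(S\ot B)=(B\ot S)\rho$, or equivalently $\si(B\ot S)=(S\ot B)\si$.
\end{lem}

\begin{proof}
Applying $\va\ot B$ to the first equation of \eqref{rhom} and using \eqref{fac1}, we get
\[
\beta(m\ot B)=m(\beta\ot B)(B\ot\rho)=m(\beta\ot\beta)(B\ot\tau\ot B)(B\ot B\ot\Delta).
\]
Precomposed with $\kappa\ot B$, this reads $\eta(\va\ot\va)=\beta(S\ot B)*\beta$. But $\beta$ is a coalgebra morphism, so its two-sided $*$-inverse is $S\beta$. Hence $\beta(S\ot B)=S\beta$, and the assertion follows from \eqref{fac2}.
\end{proof}

\begin{lem}\label{lemW}
Let $a:B\lora I$ be any morphism and let $W=(a\ot B)\rho\Delta$. Then
\begin{gather}
W=\beta\Delta*a,\label{W1}\\
\tau^{-1}(W\ot B)\Delta=\rho\bigl(B\ot(a*\id)\bigr)\Delta.\label{W2}
\end{gather}
\end{lem}

\begin{proof}
Since $a\ot B=(B\ot a)\tau$, equation \eqref{W1} follows from \eqref{fac2}. Put $L=a*\id$, so that $\Delta L=(L\ot B)\Delta$. By \eqref{fac1} we have $W=\beta(B\ot L)\Delta$. Thus, by \eqref{fac2},
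\[
\tau\rho(B\ot L)\Delta=(\beta\ot B)(B\ot L\ot B)\Delta^{(2)}=(W\ot B)\Delta.\qedhere
\]
\end{proof}

\section{Coquasitriangular structures and the antipode}\label{sec-cqt}

From now on $B$ is a central Hopf algebra with a coquasitriangular structure in the sense of \cite{hai}. This is a morphism $r:B\ot B\lora I$ with the following properties.
\begin{description}
\item[CQT1] $m\si*r=r*m$.
\item[CQT2] $r(m\ot B)=(r\ot r)(B\ot\si\ot B)(B\ot B\ot\Delta)$ and\\
$r(B\ot m)=r(B\ot r\ot B)(\Delta\ot B\ot B)$.
\item[CQT3] There is a morphism $r^*:B\ot B\lora I$ such that $r^*\si$ is the $*$-inverse of $r$.
\end{description}
Put $p=r\rho$. Precomposing CQT3 and CQT1 with the coalgebra morphism $\rho$, we see that $r^*$ is the $*$-inverse of $p$ and that
\begin{equation}\label{mp}
m*p=p*m\rho.
\end{equation}
For $f:B\ot B\lora I$ we write $f_{12}=f\ot\va$, $f_{23}=\va\ot f$ and $f_{13}=f(B\ot\va\ot B)$. By \eqref{rhounit},
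\begin{equation}\label{legs}
f_{13}\rho_1=f_{23},\qquad f_{12}\rho_2=f_{13}.
\end{equation}

\begin{lem}\label{lemcoc}
The morphism $p$ satisfies $p(\eta\ot B)=p(B\ot\eta)=\va$ and the cocycle equation
\begin{equation}\label{cocycle}
p(m\ot B)*p_{12}=p(B\ot m)*p_{23}.
\end{equation}
\end{lem}

\begin{proof}
We have $\alpha*r=(B\ot r)(\si\ot B)(B\ot\Delta)$ by \eqref{fac0}, and also $(B\ot\va)*r=(B\ot r)(\Delta\ot B)$. In view of \eqref{conv1} and \eqref{conv2}, axiom CQT2 therefore says
\begin{align*}
r(m\ot B)&=r\bigl(B\ot(\alpha*r)\bigr)=r_{12}(B\ot\si)*r_{23},\\
r(B\ot m)&=r\bigl(((B\ot\va)*r)\ot B\bigr)=r_{13}*r_{12}.
\end{align*}
Precompose the first line with $\rho_2\rho_1$ and the second with $\rho_1\rho_2$. By \eqref{rhom} and \eqref{legs} we obtain
\begin{equation}\label{pm}
p(B\ot m)=p_{12}*p_{23}\rho_1,\qquad p(m\ot B)=p_{23}*p_{13}.
\end{equation}
Precomposing these with $B\ot\eta\ot\eta$ and $\eta\ot\eta\ot B$ respectively shows that $p(B\ot\eta)$ and $p(\eta\ot B)$ are $*$-idempotent. They are $*$-invertible because $p$ is, so both equal $\va$. Finally, by \eqref{mp}, \eqref{pm} and \eqref{legs},
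\begin{align*}
p(m\ot B)*p_{12}&=p\bigl((m*p)\ot B\bigr)=p\bigl((p*m\rho)\ot B\bigr)=p_{12}*p(m\ot B)\rho_1\\
&=p_{12}*p_{23}\rho_1*p_{13}\rho_1=p(B\ot m)*p_{23}.\qedhere
\end{align*}
\end{proof}

The two functionals of \cite{hai} are
\[
u=r\si^{-1}(S\ot B)\Delta=p\kappa,\qquad u^*=r^*(B\ot S)\Delta .
\]
Let $W=(u\ot B)\rho\Delta$ be the morphism of Lemma \ref{lemW} for $a=u$.

\begin{lem}\label{lemu}
The following equations hold:
\begin{gather}
m\tau^{-1}(SW\ot B)\Delta=\eta u,\label{skew}\\
S^2W=u*\id.\label{SSW}
\end{gather}
\end{lem}

\begin{proof}
Precompose \eqref{mp} with $\kappa$. By \eqref{kappa1} the left side becomes $\eta u$. By \eqref{kappa2}, Lemma \ref{lemS} and \eqref{W2} the right side becomes
\[
m\rho\bigl(S\ot(u*\id)\bigr)\Delta=m(B\ot S)\rho\bigl(B\ot(u*\id)\bigr)\Delta=m(B\ot S)\tau^{-1}(W\ot B)\Delta.
\]
This is \eqref{skew}. Since $Sm\tau^{-1}=m(S\ot S)$, applying $S$ to \eqref{skew} gives $S^2W*S=\eta u$. Convolution with $\id$ on the right gives \eqref{SSW}.
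\end{proof}

\begin{cor}\label{corinv}
We have $u*u^*=u^**u=\va$.
\end{cor}

\begin{proof}
Put $F=p_{12}*r^*_{23}=(p\ot r^*)(B\ot\Delta\ot B)$. Then \eqref{cocycle} says that $p(B\ot m)=p(m\ot B)*F$. Precompose this with $\kappa\ot B$. By \eqref{kappa1} and $p(\eta\ot B)=\va$,
\[
p(B\ot m)(\kappa\ot B)=(p\ot F)(B\ot\tau_{B\ot B,B}\ot B)(\eta\ot\kappa\ot\Delta)=F(\kappa\ot B).
\]
Now precompose with $(B\ot S)\Delta$. The left side becomes
\[
p(B\ot m)(S\ot B\ot S)\Delta^{(2)}=p(B\ot\eta)S=\va,
\]
and the right side becomes
\[
(p\ot r^*)(S\ot B\ot B\ot S)\Delta^{(3)}=u*u^*.
\]
So $u^*$ is a right inverse of $u$. By \eqref{conv1}, \eqref{SSW} and \eqref{W1},
\[
\va=u*u^*=u^*(u*\id)=u^*S^2W=(u^*S^2\beta\Delta)*u.
\]
Thus $u$ also has a left inverse, which must then be $u^*$.
\end{proof}

\begin{thm}\label{thmsquare}
In every coquasitriangular central Hopf algebra $(B,\si,r)$,
\[
S^2=(u\ot B\ot u^*)(B\ot\si\tau^{-1})\Delta^{(2)}.
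\]
\end{thm}

\begin{proof}
Using in turn \eqref{SSW}, Lemma \ref{lemS}, \eqref{W2} and Corollary \ref{corinv}, we find that the right side is
\begin{align*}
(B\ot u^*)\si\tau^{-1}\bigl((u*\id)\ot B\bigr)\Delta
&=(B\ot u^*)\si\tau^{-1}(S^2W\ot B)\Delta\\
&=(S^2\ot u^*)\si\tau^{-1}(W\ot B)\Delta\\
&=(S^2\ot u^*)\bigl(B\ot(u*\id)\bigr)\Delta\\
&=S^2*u*u^*=S^2.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thminv}
The antipode of a coquasitriangular central Hopf algebra $(B,\si,r)$ is invertible, with inverse
\[
S^{-1}=S\,(u^*\ot u\ot B)(B\ot\si^{-1})\Delta^{(2)}.
\]
\end{thm}

\begin{proof}
The right side is $\bar S=u^**SW$. By \eqref{SSW} and Corollary \ref{corinv},
\[
S\bar S=u^**S^2W=u^**u*\id=\id.
\]
Convolution of \eqref{skew} with $u^*$ on the left gives $m\tau^{-1}(\bar S\ot B)\Delta=\eta\va$. Precompose this with $S$ and use $\Delta S=\tau(S\ot S)\Delta$. The result is $S*\bar SS=\eta\va$, whence $\bar SS=\id$.
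\end{proof}

\noindent{\bf Remarks.} Theorems \ref{thmsquare} and \ref{thminv} are the two theorems that close Section 2 of \cite{hai}. In the arXiv version of that paper the coproduct is omitted from the printed definitions of $u$ and $u^*$, and $\si$ is printed as $T$ in the formula for $S^{-1}$. We have followed the accompanying diagrams.

Lemma \ref{lemS} is stated in \cite{hai}, and \eqref{fac0}--\eqref{fac2} are forms of equations given there. Lemma \ref{lemu} is Hai's rule for $u$, which goes back to Drinfel'd; we derive it from \eqref{kappa1} and \eqref{kappa2}. The last computation, in the proof of Theorem \ref{thmsquare}, is essentially Hai's. The first half of Corollary \ref{corinv} adapts the usual proof that $\chi(B\ot S)\Delta$ is invertible for a cocycle $\chi$, here $\chi=r^*$. See \cite{doi,majidbook} for that proof, and \cite[Section 1]{bd} for cocycle twists in braided categories. The proof of Theorem \ref{thminv} is the familiar argument that a skew antipode inverts the antipode.

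Of the central structure we have used only that $\si$ is a coalgebra automorphism of $B\ot B$ whose inverse satisfies \eqref{rhounit} and \eqref{rhom}. Both theorems therefore hold for any such $\si$.

\end{document}
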